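\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short construction of traveling waves near Couette]{A short construction of traveling waves\\ near Couette flow for the 2D Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Castro and Lear: on $\T\times\R$, every $H^s$ neighborhood of the Couette vorticity, $s<3/2$, contains smooth nontrivial traveling waves with speed of order one and compactly supported vorticity perturbation. The waves are sought in a layer of thickness $\ep$. After rescaling, their equation remains regular at $\ep=0$, where it has an explicit solution and its linearization is inverted by Fourier series. One application of the implicit function theorem then gives the waves, with any prescribed speed and any period $2\pi/m$.
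\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main result}

We consider an ideal incompressible fluid on the cylinder $D=\T\times\R$, where $\T=\R/2\pi\mathbb Z$. The Couette flow $(y,0)$ is stationary and has vorticity $-1$. If the velocity is written as $(y,0)+\bu$ and the vorticity as $-1+\omega$, the Euler equations become
\begin{equation}\label{euler}
\pa_t\omega+y\pa_x\omega+\bu\cdot\nabla\omega=0,\qquad \bu=(u_1,u_2)=\nabla^\perp(G*\omega).
\end{equation}
Here $\nabla^\perp=(-\pa_y,\pa_x)$, and
\[
G(x,y)=\frac1{4\pi}\log(2\cosh y-2\cos x)
\]
is the Green function of the Laplacian on $D$. The factors $2$ only add a constant to $G$ and do not affect $\bu$. A \emph{traveling wave} with speed $c$ is a solution of the form $\omega(x-ct,y)$. It is \emph{nontrivial} if it depends on $x$.

\medskip

Whether such waves exist near Couette flow depends on the norm. Bedrossian--Masmoudi \cite{BM} proved that perturbations which are small in a suitable Gevrey class relax to shear flows. In the channel $\T\times[-1,1]$, Lin--Zeng \cite{LZ} showed that traveling waves close to Couette in the $H^s$ norm of the vorticity are trivial when $s>3/2$, and they constructed nontrivial steady states when $s<3/2$. Their construction, which builds on Li--Lin \cite{LL}, starts from a shear with a thin Gaussian layer of vorticity. It combines the asymptotics of a Schr\"odinger eigenvalue, a bifurcation in the period, and a continuity argument that restores the prescribed period.

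On $D$, Castro--Lear \cite{CL} obtained smooth waves with compactly supported $\omega$, small in $H^s$ for $s<3/2$, whose speed stays of order one. They apply the Crandall--Rabinowitz theorem \cite{CR} to an equation for the level curves of $\omega$. Most of their work goes into the differentiability of a singular integral whose kernel contains the unknown, and into the kernel and range of its linearization at small positive layer thickness. More recently, Guo--Luo--Qin \cite{GLQ} found smooth compactly supported waves in the infinite channel $\R\times[-1,1]$ by maximizing a penalized energy.

\medskip

The purpose of this paper is to prove the main result of \cite{CL} without spectral analysis of the thin layer and without a variational problem.

\begin{theorem}\label{main}
Let $0\le s<3/2$, $\delta>0$, $c\in\R$, and let $m\ge1$ be an integer. There is $\omega\in C_c^\infty(D)$, with minimal period $2\pi/m$ in $x$, such that $\omega(x-ct,y)$ solves \eqref{euler} and
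\[
\|\omega\|_{H^s(D)}+\|\bu\|_{L^\infty(D)}<\delta .
\]
Moreover, the horizontal velocity $y+u_1$ differs from $c$ at every point of $\supp\omega$.
\end{theorem}

Taking $c=\pm1$ gives \cite[Theorem 1.1]{CL}. The freedom in $c$ reflects a symmetry of \eqref{euler}: translating a wave vertically by $a$ adds $a$ to its speed. The last assertion of the theorem is invariant under this symmetry. As in \cite{CL}, the vorticity is not constant only at places that the critical layer avoids. In the Appendix we check that the same argument also applies to the even, two-layer profile used in \cite{CL}.

\subsection{Sketch of the proof}
We start from a shear whose vorticity perturbation $\varpi(y)$ is a single bump of height and width $\ep$, and look for $\omega=\varpi(y+\eta(x,y))$. This is a wave as soon as the stream function in the moving frame is also a function of $y+\eta$. In the resulting equation the Green function acts as a \emph{fixed} convolution, and the unknown enters only through smooth functions of one variable.

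Next we stretch the layer to unit width, with new vertical variable $z$, and divide the equation by the amplitude $\sigma$ of $\eta$. The result depends continuously on $(\ep,\sigma)$ up to $(0,0)$. There it is solved by $\cos(mx)/z$, and its linearization reduces to the Fourier multiplier $1-m/n$. The implicit function theorem gives a solution for all small $(\ep,\sigma)$. It is bounded in $C^2$ in the stretched variables, so $\|\omega\|_{H^s}\lesssim\ep^{3/2-s}$.

Several ingredients are borrowed. The scaling of the layer is that of \cite{LZ,CL}. The limiting mode and its dispersion relation appear as the leading terms of the expansion in \cite[Section 5.3]{CL}, and the interpolation in Section \ref{s:distance} is also used there. Formally, the limit $\ep\to0$ is the vorticity defect approximation studied by Balmforth, del-Castillo-Negrete and Young \cite{BCY}. Division by the amplitude is the device behind the theorem of \cite{CR}. Steady states have been constructed by composing with a change of variables in \cite{CDG,NPP}, and the implicit function theorem has been applied at the zero value of a small length in \cite{HM}, among other works. The contribution here is to combine these so that the nonlinear problem itself is solved from $\ep=0$.

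\subsection{Organization}
Section \ref{s:formulation} derives the equation, and Section \ref{s:ift} recalls the implicit function theorem. Its hypotheses are verified in Sections \ref{s:regularity} and \ref{s:linear}. Section \ref{s:main} concludes the proof. The Appendix is not needed for Theorem \ref{main}.

\section{Formulation of the problem}\label{s:formulation}

\subsection{The Green function}
The identity $2\cosh y-2\cos x=e^{|y|}\,|1-e^{-|y|+ix}|^2$ and the power series of the logarithm give
\begin{equation}\label{fourier}
\int_\T G(x,y)\dd x=\frac{|y|}2,\qquad \int_\T G(x,y)\cos(nx)\dd x=-\frac{e^{-n|y|}}{2n}\quad(n\ge1).
\end{equation}
These formulas extend to $y=0$ because $G$ increases with $|y|$ and $G(\cdot,0)$ is integrable. Also $|\nabla G|\le C(1+1/r)$, where $r$ is the distance to the origin of $D$. Thus $\nabla G$ is locally integrable, and convolution with $G$ maps $C^j_c(D)$ into $C^{j+1}(D)$.

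\subsection{The equation for the traveling wave}
Let $\varpi\in C_c^\infty(\R)$. By \eqref{fourier}, the shear flow with vorticity $-1+\varpi(y)$ has horizontal velocity
\[
U(y)=y-\frac12\int_\R\sgn(y-y')\varpi(y')\dd y'.
\]
Let $I$ be a finite union of compact intervals whose interior contains $\supp\varpi'$. Given $\eta\in C^2(\T\times I)$ with $|\eta|<\dist(\supp\varpi',\pa I)$, set
\[
\omega(x,y)=\begin{cases}\varpi(y+\eta(x,y)),&y\in I,\\ \varpi(y),&y\notin I.\end{cases}
\]
The two expressions agree near $\T\times\pa I$, so $\omega\in C^2_c(D)$.

\begin{lemma}\label{l:wave}
Let $c\in\R$. Suppose that on $\T\times I$ we have $U(y+\eta)\ne c$ and
\begin{equation}\label{eta}
\int_y^{y+\eta}\big(U(y')-c\big)\dd y'+G*(\omega-\varpi)=0.
\end{equation}
Then $\omega\in C_c^\infty(D)$, the function $\omega(x-ct,y)$ solves \eqref{euler}, and
\begin{equation}\label{relative}
y+u_1-c=\big(U(y+\eta)-c\big)(1+\pa_y\eta)\qquad\text{on }\T\times I.
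\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi=\frac12(y-c)^2-G*\omega$ and $S(y)=\frac12(y-c)^2-G*\varpi$. Since $S'=U-c$, equation \eqref{eta} says that
\[
\Psi=S(y+\eta)\qquad\text{on }\T\times I.
\]
The velocity in the moving frame is $(y+u_1-c,u_2)=(\pa_y\Psi,-\pa_x\Psi)$, which gives \eqref{relative}. It also shows that $\omega(x-ct,y)$ solves \eqref{euler} if $\pa_y\Psi\,\pa_x\omega-\pa_x\Psi\,\pa_y\omega=0$. This holds on $\T\times I$, where $\Psi$ and $\omega$ are both functions of $y+\eta$. It holds elsewhere because $\nabla\omega=0$.

If $\omega\in C^j$, then $\Psi\in C^{j+1}$. As $S'(y+\eta)\neq0$, we may invert $S$ locally and find that $y+\eta$ is $C^{j+1}$ in the interior of $\T\times I$. Hence $\omega\in C^{j+1}(D)$, and by induction $\omega$ is smooth.
\end{proof}

\subsection{The profile function and the rescaled equation}\label{s:profile}
Fix $m\ge1$, and let $J=[1,2]$ and $Q=\T\times J$. Choose any $\theta\in C_c^\infty((1,2))$ with $\theta\ge0$ and $\int\theta(z)z^{-2}\dd z=2m$. Integration by parts gives
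\begin{equation}\label{dispersion}
\int_J\frac{\theta'(z)}{z}\dd z=2m,\qquad \beta:=\int_J\frac{\theta'(z)}{z^2}\dd z>0.
\end{equation}
Write $d=\dist(\supp\theta',\pa J)>0$ and $\Theta(z)=\frac12\int\sgn(z-z')\theta(z')\dd z'$. For $\ep>0$ and $b,\mu,\sigma\in\R$ we take
\begin{equation}\label{scaling}
y=b+\ep z,\qquad \varpi(y)=\ep\theta(z),\qquad I=b+\ep J,\qquad c=b+\ep\mu,\qquad \eta=\ep\sigma h(x,z),
\end{equation}
where $h\in C^2(Q)$ and $\|\sigma h\|_{L^\infty}<d$. Define
\begin{align*}
N_\sigma[f](h)&=h\int_0^1f(z+t\sigma h)\dd t &&\text{for } f\in C^\infty(\R),\\
K_\ep g(x,z)&=\int_QG\big(x-x',\ep(z-z')\big)g(x',z')\dd x'\dd z' &&\text{for } g\in C(Q).
\end{align*}
Note that $\sigma N_\sigma[f](h)=\int_z^{z+\sigma h}f$ and $N_0[f](h)=fh$. With the choices \eqref{scaling},
\[
U(y)-c=\ep V(z),\quad\text{where } V(z)=z-\mu-\ep\Theta(z),
\]
and $\omega-\varpi=\ep\sigma N_\sigma[\theta'](h)$ on the layer. The left side of \eqref{eta} therefore equals $\ep^2\sigma F$, with
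\begin{equation}\label{F}
F(\ep,\sigma,\mu,h)=N_\sigma[V](h)+K_\ep N_\sigma[\theta'](h).
\end{equation}
It remains to solve $F=0$. This equation does not contain $b$, and it makes sense for all small $\ep$ and $\sigma$, including zero.

\section{The implicit function theorem}\label{s:ift}

We use the classical theorem with continuous dependence on the parameters \cite[\S15]{D}.

\begin{theorem}\label{ift}
Let $E,E'$ be Banach spaces, and let $\mathcal F(\ep,\sigma,\xi)\in E'$ be defined near $(0,0,0)$ in $\R^2\times E$. Assume that $\mathcal F$ and $D_\xi\mathcal F$ are continuous, that $\mathcal F(0,0,0)=0$, and that $L=D_\xi\mathcal F(0,0,0)$ is an isomorphism. Then there are $\rho,\ep_0,C>0$ such that, for $|\ep|,|\sigma|<\ep_0$, the equation $\mathcal F=0$ has exactly one solution $\xi(\ep,\sigma)$ with $\|\xi\|\le\rho$. It is continuous in $(\ep,\sigma)$ and satisfies
\[
\|\xi(\ep,\sigma)\|\le C\|\mathcal F(\ep,\sigma,0)\|.
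\]
If $\mathcal F$ is smooth in $(\sigma,\xi)$ for each $\ep$, then $\xi$ is smooth in $\sigma$.
\end{theorem}

The estimate comes from the usual proof, in which $\xi\mapsto\xi-L^{-1}\mathcal F(\ep,\sigma,\xi)$ is a contraction of the ball with constant $1/2$.

\section{Functional setting and regularity}\label{s:regularity}

Let $X$ be the Banach space of functions in $C^2(Q)$ that are even and $2\pi/m$-periodic in $x$. Let $X_c$ be the closed subspace of those whose extension by zero belongs to $C^2(D)$.

\begin{lemma}\label{l:regular}
On the open set $\{\|\sigma h\|_{L^\infty}<d\}$ of $\R^3\times X$, the functional $F$ takes values in $X$ and is smooth in $(\sigma,\mu,h)$. Both $F$ and $D_{(\mu,h)}F$ are locally Lipschitz in $(\ep,\sigma,\mu,h)$.
\end{lemma}

\begin{proof}
For $f\in C^\infty(\R)$, the map $g\mapsto f(g)$ is smooth on the algebra $X$, with derivatives bounded on bounded sets. This follows from the chain rule and Taylor's formula. Hence $(\sigma,h)\mapsto N_\sigma[f](h)$ is smooth from $\R\times X$ to $X$. This takes care of the first term in \eqref{F}, since $V$ is affine in $(\ep,\mu)$. When $\|\sigma h\|_{L^\infty}<d$, the function $N_\sigma[\theta'](h)$ vanishes near $\pa Q$ and so lies in $X_c$.

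It remains to show that $K_\ep:X_c\to X$ is bounded and Lipschitz in $\ep$ in operator norm. Extend $g\in X_c$ by zero. For $(x,z)\in Q$,
\[
K_\ep g(x,z)=\int_{-|J|}^{|J|}\int_\T G(x',\ep z')\,g(x-x',z-z')\dd x'\dd z'.
\]
The kernel is integrable and even in $x'$, and all derivatives fall on $g$. So $K_\ep$ maps $X_c$ to $X$, with norm at most the $L^1$ norm of the kernel. Since $G$ increases with $|y|$, \eqref{fourier} gives
\[
\int_\T\big|G(x,\ep z)-G(x,\ep'z)\big|\dd x=\tfrac12\big||\ep|-|\ep'|\big|\,|z|.
\]
Thus $\|K_\ep-K_{\ep'}\|\le C|\ep-\ep'|$.
\end{proof}

\section{Analysis of the linear part}\label{s:linear}

At $\ep=\sigma=0$ the functional is linear in $h$:
\[
F(0,0,\mu,h)=(z-\mu)h+K_0(\theta'h).
\]
The functions in the range of $K_0$ do not depend on $z$, and by \eqref{fourier},
\begin{equation}\label{K0}
K_0\big(f(z)\big)=0,\qquad K_0\big(f(z)\cos nx\big)=-\frac{\cos nx}{2n}\int_Jf\dd z\quad(n\ge1).
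\end{equation}
The first condition in \eqref{dispersion} therefore says that
\[
F(0,0,0,h_\star)=0,\qquad\text{where } h_\star=\frac{\cos mx}{z}.
\]
The subspace $X_0=\{g\in X:\int_Qg\cos mx=0\}$ is a closed complement of $\R h_\star$ in $X$. The derivative of $F$ in $(\mu,h)$ at this root is
\[
L(\nu,g)=zg+K_0(\theta'g)-\nu h_\star .
\]

\begin{lemma}\label{l:linear}
The operator $L:\R\times X_0\to X$ is an isomorphism.
\end{lemma}

\begin{proof}
Given $f\in X$, write the unknown as $g=(f+\nu h_\star+p)/z$ with $p\in X$. Then $L(\nu,g)=f$ reads $p=-K_0(\theta'g)$, that is,
\[
p+K_0(\theta'p/z)+\nu K_0(\theta'h_\star/z)=q,\qquad q:=-K_0(\theta'f/z).
\]
In particular $p$, like $q$, is a function of $x$ alone. Denote their cosine coefficients by $p_n$ and $q_n$, for $n=0,m,2m,\dots$ By \eqref{dispersion} and \eqref{K0}, the equation is equivalent to
\[
p_0=q_0,\qquad -\frac{\beta}{2m}\,\nu=q_m,\qquad \Big(1-\frac mn\Big)p_n=q_n\quad(n>m).
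\]
This determines $\nu$ and every $p_n$ except $p_m$. The resulting $p$ is of class $C^2$. Indeed, $q\in C^2(\T)$, and by Cauchy--Schwarz
\[
\sum_{n>m}n^2|p_n-q_n|=\sum_{n>m}\frac{m}{n-m}\,n^2|q_n|<\infty .
\]
Finally, changing $p_m$ adds a multiple of $h_\star$ to $g$, so exactly one value of $p_m$ gives $g\in X_0$. Thus $L$ is a bounded bijection between Banach spaces.
\end{proof}

\section{Main theorem}\label{s:main}

\begin{theorem}\label{t:family}
Let $m$ and $\theta$ be as in Section \ref{s:profile}. There are $\ep_0,C>0$ and a continuous map $(\ep,\sigma)\mapsto(\mu,h)\in\R\times X$, defined for $|\ep|,|\sigma|<\ep_0$, with
\begin{equation}\label{close}
|\mu|+\|h-h_\star\|_{C^2(Q)}\le C(|\ep|+|\sigma|)
\end{equation}
and with the following property. For $0<\ep<\ep_0$, $0<|\sigma|<\ep_0$ and $b\in\R$, the function
\begin{equation}\label{omega}
\omega(x,y)=\ep\,\theta\big(z+\sigma h(x,z)\big),\qquad z=\frac{y-b}{\ep}\in J,
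\end{equation}
extended by zero, satisfies:
\begin{enumerate}
\item $\omega\in C_c^\infty(D)$, and $\omega(x-ct,y)$ solves \eqref{euler} with $c=b+\ep\mu$;
\item $y+u_1>c$ on the layer $\T\times(b+\ep J)$;
\item the minimal period of $\omega$ in $x$ is $2\pi/m$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{l:regular} and \ref{l:linear}, Theorem \ref{ift} applies to $F(\ep,\sigma,\mu,h_\star+g)$, with unknown $\xi=(\mu,g)\in\R\times X_0$. It gives a solution of $F=0$, and \eqref{close} follows because $F$ is locally Lipschitz.

After reducing $\ep_0$, we have $\|\sigma h\|_{L^\infty}<d$, $V(z+\sigma h)>0$ and $1+\sigma\pa_zh>0$ on $Q$. Lemma \ref{l:wave} then gives (1) and (2).

As $(\ep,\sigma)\to(0,0)$ we have, uniformly on $Q$,
\[
\frac{\omega-\varpi}{\ep\sigma}=N_\sigma[\theta'](h)\longrightarrow\frac{\theta'(z)}{z}\cos mx .
\]
Reducing $\ep_0$ once more, the coefficient of $\cos mx$ in $\omega$ is not identically zero. Since $\omega$ is $2\pi/m$-periodic, this proves (3).
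\end{proof}

\subsection{Distance of the traveling wave to the Couette flow}\label{s:distance}

\begin{proposition}\label{p:distance}
The waves of Theorem \ref{t:family} satisfy $\|\omega\|_{H^s(D)}\le C\ep^{3/2-s}$ for $0\le s\le2$, and $\|\bu\|_{L^\infty(D)}\le C\ep$. The constant does not depend on $\ep$, $\sigma$ or $b$.
\end{proposition}

\begin{proof}
By \eqref{close} and \eqref{omega}, $|\nabla^j\omega|\le C\ep^{1-j}$ for $j=0,1,2$, and $\omega$ is supported in a strip of width $\ep$. Hence $\|\omega\|_{H^j}\le C\ep^{3/2-j}$, and
\[
\|\omega\|_{H^s}\le C\|\omega\|_{L^2}^{1-s/2}\|\omega\|_{H^2}^{s/2}\le C\ep^{3/2-s}.
\]
The bound on $\bu$ follows from $|\omega|\le C\ep$ and $|\nabla G|\le C(1+1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $0<\sigma<\ep_0$. Take $\ep\in(0,\ep_0)$ so small that $C(\ep^{3/2-s}+\ep)<\delta$, and set $b=c-\ep\mu(\ep,\sigma)$. Theorem \ref{t:family} and Proposition \ref{p:distance} give all the assertions.
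\end{proof}

\appendix
\section{The two-layer profile}

The waves of \cite[Section 6]{CL} bifurcate from an even profile
\[
\varpi(y)=\ep\,\varphi\Big(\frac{|y|-1}{\ep}\Big),
\]
where $\varphi$ is smooth and nonincreasing, equals $1$ on $(-\infty,-1]$, and vanishes on $[1,\infty)$. We show that the argument above covers this case too. Assume that some $\lambda_1>0$ satisfies
\begin{equation}\label{lambda1}
\int_{-1}^1\frac{-\varphi'(t)}{1+\lambda_1-t}\dd t=2m .
\end{equation}
The functions $\varphi_\kappa$ used in \cite{CL} are regularizations of $(1-t)/2$, with $-\varphi_\kappa'\to1/2$ in $L^1(-1,1)$ as $\kappa\to0$. For them the integral tends to $\frac12\log(1+2/\lambda_1)$, which exceeds $2m$ when $\lambda_1$ is small. Since the integral vanishes as $\lambda_1\to\infty$, \eqref{lambda1} has a solution for all small $\kappa$.

\begin{theorem}\label{t:two}
Assume \eqref{lambda1}. There are $\ep_0,C>0$ such that for each $0<\ep<\ep_0$ there is a curve of traveling waves $\omega^\sigma(x-c^\sigma t,y)$, $|\sigma|<\ep_0$, with $\omega^\sigma\in C_c^\infty(D)$ and $\omega^0=\varpi$. For $\sigma\neq0$ the minimal period of $\omega^\sigma$ is $2\pi/m$, and its level curves are graphs:
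\[
\omega^\sigma\big(x,y+\mathsf f^\sigma(x,y)\big)=\varpi(y)\qquad\text{for } y\in\supp\varpi'.
\]
The speed is a smooth even function of $\sigma$, and
\[
|c^\sigma+1+\lambda_1\ep|\le C\ep(\ep+|\sigma|),\qquad \|\omega^\sigma\|_{H^s}\le C\ep^{3/2-s}\quad(1\le s\le2).
\]
\end{theorem}

\begin{proof}
Set
\[
\theta(z)=\varphi(1+\lambda_1-z),\qquad \Theta(z)=z+\int_z^\infty(1-\theta),\qquad J=[\lambda_1/2,\,3+\lambda_1].
\]
Then $\supp\theta'$ lies in the interior of $J\subset(0,\infty)$, and \eqref{dispersion} holds by \eqref{lambda1} and $\theta'\ge0$. Sections \ref{s:regularity} and \ref{s:linear} used only these facts and the smoothness of $\theta$ and $\Theta$, so they apply to $F$ defined with the new data.

Let $\ell=1+(1+\lambda_1)\ep$, so that $\varpi(y)=\ep\theta((\ell-|y|)/\ep)$. Let $I$ consist of the lower layer $y=-\ell+\ep z$ and the upper layer $y=\ell-\ep z$, with $z\in J$. The velocity $U$ is odd, and $U(\ell-\ep z)=(1-\ep)\ell-\ep z+\ep^2\Theta(z)$ whenever $\ell-\ep z>0$. Put $c=-(1-\ep)\ell+\ep\mu$. Then $U-c=\ep V(z)$ on the lower layer, while on the upper layer
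\[
U-c=\tilde V(z):=2(1-\ep)\ell-\ep\big(z+\mu-\ep\Theta(z)\big).
\]
Take $\eta=\ep\sigma h$ on the lower layer and $\eta=-\ep\sigma\tilde h$ on the upper one, with $h,\tilde h\in X$. Dividing \eqref{eta} by $\ep^2\sigma$ and by $-\ep\sigma$ respectively, we obtain
\begin{align*}
F(\ep,\sigma,\mu,h)+R_\ep N_\sigma[\theta'](\tilde h)&=0,\\
N_\sigma[\tilde V](\tilde h)-\ep K_\ep N_\sigma[\theta'](\tilde h)-\ep R_\ep N_\sigma[\theta'](h)&=0.
\end{align*}
Here $R_\ep$ is the integral operator on $Q$ with kernel $G(x-x',2\ell-\ep(z+z'))$. This kernel is smooth in all variables near $\ep=0$, so the system has the regularity stated in Lemma \ref{l:regular}.

At $\ep=\sigma=0$ the second equation is $2\tilde h=0$. Hence $(\mu,h,\tilde h)=(0,h_\star,0)$ is a root, and the derivative there is
\[
(\nu,g,\tilde g)\longmapsto\big(L(\nu,g)+R_0(\theta'\tilde g),\ 2\tilde g\big).
\]
By Lemma \ref{l:linear} this is an isomorphism from $\R\times X_0\times X$ onto $X\times X$. Theorem \ref{ift} gives a solution, smooth in $\sigma$, with
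\[
|\mu|+\|h-h_\star\|_{C^2}+\|\tilde h\|_{C^2}\le C(|\ep|+|\sigma|).
\]
This yields the estimate on $c^\sigma$. Changing the signs of $\sigma,h,\tilde h$ and translating $x$ by $\pi/m$ preserves the system and fixes $h_\star$. By uniqueness, $\mu$ is even in $\sigma$.

For small parameters, $V(z+\sigma h)$, $\tilde V(z+\sigma\tilde h)$ and $1+\pa_y\eta$ are positive. So Lemma \ref{l:wave} applies, and the minimal period is found as in Theorem \ref{t:family}. Inverting $y\mapsto y+\eta(x,y)$ on each layer defines $\mathsf f^\sigma$. Finally, $\|\omega^\sigma\|_{L^2}\le C\ep$, and $|\nabla^j\omega^\sigma|\le C\ep^{1-j}$ for $j=1,2$ with support of measure $O(\ep)$. Hence $\|\omega^\sigma\|_{H^j}\le C\ep^{3/2-j}$ for $j=1,2$, and we interpolate.
\end{proof}

\begin{remark}
In \cite{CL} the waves are written as functions of $x+\lambda t$, so $\lambda=-c$. At $\sigma=0$ we recover the expansion $\lambda=1+\lambda_1\ep+O(\ep^2)$ found there. Unlike \cite{CL}, we do not normalize $\mathsf f^\sigma$ to have zero mean in $x$, and we do not track the dependence of $\ep_0$ on $\kappa$. Neither point enters Theorem \ref{main}.
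\end{remark}

\end{document}
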